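\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\let\eps=\varepsilon
\let\lra=\longrightarrow
\newcommand{\nlra}{\mathrel{\,\,\not\!\!\longrightarrow}}

\begin{document}

\title{Many disjoint cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewandowski, Polcyn, and Reiher asked which outdegree sequences force $k$ vertex disjoint cycles, and found the answer for $k\le 2$. We give an asymptotic answer for general $k$ and show that its precision is essentially optimal. Up to an error of $\eps m$, where $m$ is the largest outdegree, the extremal digraphs for all sequences come from blow-ups of finitely many digraphs, and the only obstruction to disjoint cycles is the fractional one. With an error of $m^{1-\eps}$ the problem is NP-hard. In particular, there is no exact characterisation that can be tested in polynomial time, unless $\mathrm P=\mathrm{NP}$.
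\end{abstract}

\maketitle

\section{Introduction}

The theorem of Corr\'adi and Hajnal~\cite{CH} determines the minimum degree that guarantees $k$ disjoint cycles in a graph. The corresponding problem for digraphs is the subject of a conjecture made by Bermond and Thomassen~\cite{BT} in 1981.

\begin{conj}\label{con}
If all outdegrees of a digraph are at least $2k-1$, then it has $k$ vertex disjoint cycles.
\end{conj}

The cases $k=2$ and $k=3$ are due to Thomassen~\cite{T} and to Lichiardopol, P\'or, and Sereni~\cite{LPS}. Alon~\cite{A} showed that outdegree $64k$ suffices and Buci\'c~\cite{B} lowered this to $18k$. Recently Bang-Jensen, Wang, and Wang~\cite{BWW} obtained the bound $(2+o(1))k$, and Ai and Yi~\cite{AY} proved the conjecture for all sufficiently large $k$.

These results take only the smallest outdegree into account. Lewandowski, Polcyn, and Reiher~\cite{LPR} proposed to look at all outdegrees at once. Throughout, a \emph{sequence} $\vec d=(d_1,\dots,d_n)$ consists of integers $0\le d_1\le\dots\le d_n\le n$.

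\begin{dfn}[\cite{LPR}]
We write $\vec d\lra k$ if all digraphs with outdegree sequence $\vec d$ have at least $k$ vertex disjoint cycles, and $\vec d\nlra k$ otherwise.
\end{dfn}

They described this relation for $k\le 2$ and expressed the hope that for each $k$ it admits a characterisation in the spirit of Chv\'atal's theorem on Hamiltonian cycles~\cite{Chv}. That theorem says that the degree sequence of a non-Hamiltonian graph is majorised by the degree sequence of a member of a short list of extremal graphs. We show that an approximate statement of this kind is true for disjoint cycles, and that one cannot expect an exact one which works for all $k$.

Let $\nu(D)$ be the largest number of disjoint cycles in a digraph $D$, and let $\nu^*(D)$ be its fractional relaxation. The \emph{blow-up} $T(t)$ of a digraph $T$ has $t$ copies of each vertex of~$T$, and a copy of $x$ dominates a copy of $y$ if and only if $x$ dominates $y$. Our extremal digraphs are the following.

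\begin{dfn}
Start with a blow-up $T(t)$, where $T$ has at most $K$ vertices and may be empty. Add some vertices one by one, each of which dominates all vertices present before it. Finally add $s\ge 0$ vertices with loops and join them to all other vertices in both directions. The result is a \emph{$K$-standard digraph} of \emph{weight} $t\nu^*(T)+s$.
\end{dfn}

The weight is an upper bound on the number of disjoint cycles (see Fact~\ref{f:weight}). A digraph \emph{majorises} $\vec d$ if it has $n$ vertices and its outdegree sequence $(e_1,\dots,e_n)$ satisfies $e_i\ge d_i$ for all $i$. For $x\ge0$ we denote by $\vec d-x$ the sequence with terms $\max(0,\lceil d_i-x\rceil)$.

\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there is an integer $K$ with the following property. If a digraph $D$ has the outdegree sequence $\vec d=(d_1,\dots,d_n)$ and $m=d_n\ge K$, then some $K$-standard digraph of weight at most $\nu(D)+\eps m$ majorises $\vec d-\eps m$. If $m\le(1-\eps)n$, then such a digraph can be chosen to majorise $\vec d$ itself.
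\end{thm}

There is no upper bound on $n$ in terms of $m$, so $D$ may be very sparse and all its cycles may be long. Since deleting arcs creates no cycles, we obtain the following criterion.

\begin{cor}\label{cor}
Let $\eps$ and $K$ be as above and let $\vec d$ be a sequence with largest term $m\ge K$. If no $K$-standard digraph of weight less than $k+\eps m$ majorises $\vec d-\eps m$, then $\vec d\lra k$. Otherwise $\vec d-\eps m\nlra k+\eps m$. For $m\le(1-\eps)n$ the same holds with $\vec d$ in place of $\vec d-\eps m$.
\end{cor}

For constant sequences this returns the asymptotic form of Conjecture~\ref{con}, by way of the fact that minimum outdegree $d$ implies $\nu^*\ge d/2$ (see~\cite{BWW}). As there are only $O_K(n^2)$ standard digraphs on $n$ vertices, the criterion can be tested in polynomial time. Our second result shows that no such criterion has an error smaller by a power of $m$, unless $\mathrm P=\mathrm{NP}$.

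\begin{thm}\label{thm:hard}
For every $\eps\in(0,1)$ it is NP-hard to distinguish, given an integer $k$ and a sequence $\vec d$ with largest term $m$, between the two cases
\[
	\vec d\nlra k \qquad\text{and}\qquad \vec d-m^{1-\eps}\lra k+m^{1-\eps}\,.
\]
In particular, the relation $\vec d\lra k$ is coNP-hard.
\end{thm}

These results have limits. Corollary~\ref{cor} is asymptotically sharp when $m=O(k)$; for larger $m$ one only gets a useful sufficient condition by truncating the sequence. In Theorem~\ref{thm:hard} the number $k$ is part of the input. Thus we settle neither the remaining cases of Conjecture~\ref{con} nor the problem, raised in~\cite{LPR}, of an exact characterisation for $k=3$.

\subsection*{Notation}
As in~\cite{LPR}, loops and $2$-cycles are permitted and parallel arcs are not. Cycles are directed, a loop counts as a cycle, and disjoint means vertex disjoint. We say that $x$ \emph{dominates} $y$, and write $x\to y$, if $(x,y)$ is an arc. The number of vertices of $D$ is $|D|$, its maximum outdegree is $\Delta^+(D)$, and $D[U]$ is the subdigraph induced by~$U$. For real $x$ we write $\ell_D(x)$ for the number of vertices of $D$ whose outdegree is less than $x$.

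A \emph{fractional packing} gives nonnegative weights to the cycles of $D$ so that the cycles through any one vertex have total weight at most $1$. The largest total weight of a fractional packing is $\nu^*(D)$. Clearly $\nu(D)\le\nu^*(D)$.

\section{Preliminary results}

We first look at two kinds of digraphs with few disjoint cycles.

\begin{fact}\label{f:weight}
If $S$ is a standard digraph, then $\nu^*(S)$ is at most its weight.
\end{fact}

\begin{proof}
In a fractional packing of $S$ the cycles meeting the last $s$ vertices have total weight at most $s$. Every other cycle lies in $T(t)$ and projects to a closed walk in $T$. Move its weight, divided by $t$, to a cycle contained in this walk. The result is a fractional packing of $T$.
\end{proof}

\begin{fact}\label{f:sets}
Let $(M_w)_{w\in W}$ be a family of subsets of a set $H$, where $W$ is linearly ordered and disjoint from $H$. Define a digraph $D$ on $H\cup W$ as follows. Distinct vertices of $H$ dominate each other. For $h\in H$ and $w\in W$ put $h\to w$ if $h\in M_w$, and $w\to h$ otherwise. For $w,w'\in W$ put $w\to w'$ if $w'$ precedes $w$ and $M_w\subseteq M_{w'}$. Then $\nu(D)\le |H|/2$.
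\end{fact}

\begin{proof}
There are no loops and $D[W]$ is acyclic. If $h\to w_1\to\dots\to w_j$ with $h\in H$ and $w_1,\dots,w_j\in W$, then $h\in M_{w_j}$, so $w_j$ does not dominate $h$. Hence every cycle has at least two vertices in $H$.
\end{proof}

For instance, if $|H|=2k-1$ and the family is a partition of $H$ into three almost equal parts, then three vertices have outdegree about $4k/3$, all others have outdegree $2k-1$, and there are no $k$ disjoint cycles.

The next lemma is the contraction argument of Thomassen~\cite{T} and Alon~\cite{A}, stated for outdegree sequences.

\begin{lem}\label{lem:contract}
Let $m\ge2$. If $\Delta^+(D)\le m$, $\nu(D)\le m$, and $|D|>m^4$, then there is a digraph $D'$ with $\nu(D')\le\nu(D)$ whose outdegree sequence is that of $D$ with one term omitted.
\end{lem}

\begin{proof}
The graph joining two vertices whenever they have a common inneighbour has average degree at most $m^2$. By Tur\'an's theorem there are at least $|D|/(m^2+1)>m$ vertices with mutually disjoint inneighbourhoods. So the inneighbourhood $N$ of some vertex $y$ contains no cycle, and in particular $y\notin N$. If $N$ is empty, we delete $y$.

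Otherwise take $x\in N$ without inneighbours in $N$. Delete $x$ and replace each arc $z\to x$ by $z\to y$. No vertex dominates both $x$ and $y$, so the remaining outdegrees do not change. A family of disjoint cycles uses at most one new arc $z\to y$, and this arc can be replaced by $z\to x\to y$.
\end{proof}

We use two standard inequalities (see~\cite[Chapter~2]{JLR}). By Chernoff's inequality, a sum $X$ of independent indicator variables with $\mathbb EX\le\mu$ satisfies $\mathbb P(|X-\mathbb EX|\ge\delta\mu)\le2\exp(-\delta^2\mu/3)$ for $0<\delta\le1$. By Azuma's inequality, a martingale $X_0,\dots,X_j$ whose steps have absolute value at most $b$ satisfies $\mathbb P(|X_j-X_0|\ge a)\le 2\exp(-a^2/(2jb^2))$.

\section{Proof of Theorem~\ref{thm:main}}

The main step is to find a scaled-down model of $D$ whose \emph{fractional} packing number is controlled by the \emph{integral} packing number of $D$. The idea of drawing a cycle from a fractional packing of a random colour class is due to Bang-Jensen, Wang, and Wang~\cite{BWW}. Discarding further vertices in order to equalise probabilities is familiar from the R\"odl nibble.

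\begin{lem}\label{lem:model}
Let $m$ be a sufficiently large real number, $r=\lceil m^{9/10}\rceil$, and $\eta=6m^{-1/30}$. For every digraph $D$ with $\Delta^+(D)\le m$ and $\nu(D)\le m$ there is a digraph $T$ with $|T|\le m^4$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} $r\Delta^+(T)\le(1+\eta)m$,
\item\label{it:b} $\ell_{T(r)}(x-\eta m)\le(1+\eta)\ell_D(x)+\eta m$ for every real $x$,
\item\label{it:c} $r|T|\ge\min(|D|,m)-\eta m$, and
\item\label{it:d} $r\nu^*(T)\le\nu(D)+\eta m$.
\end{enumerate}
\end{lem}

\begin{proof}
By repeated use of Lemma~\ref{lem:contract} we may assume $|D|\le m^4$. Put $V=V(D)$, $\nu=\nu(D)$, and $\gamma=m^{-1/30}$. Let $\mathcal F$ consist of the nonempty outneighbourhoods and the nonempty sets of the form $L_x=\{v\in V\colon d^+_D(v)<x\}$, so that $|\mathcal F|\le2m^4$. Write $\|F\|=|F|+m$ and call $X\subseteq V$ \emph{$(p,\alpha)$-balanced} if
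\[
	\bigl||X\cap F|-p|F|\bigr|\le\alpha p\|F\|\qquad\text{for all }F\in\mathcal F\,.
\]

Suppose that $R$ is $(1/r,3\gamma)$-balanced and let $T=D[R]$. Every $v\in R$ satisfies $|rd^+_T(v)-d^+_D(v)|\le\eta m$, which gives~\ref{it:a} and $\ell_{T(r)}(x-\eta m)\le r|R\cap L_x|$. The conditions for $F=L_x$ and $F=V$ now yield~\ref{it:b} and~\ref{it:c}. So if the lemma fails, then
\begin{equation}\label{eq:ass}
	\nu^*(D[R])>w:=\frac{\nu+\eta m}{r}\quad\text{for every $(1/r,3\gamma)$-balanced set $R$.}
\end{equation}
Note that $w>1$. We shall derive from~\eqref{eq:ass} that $D$ has $\nu+1$ disjoint cycles.

Define $x_0=1$, $j_i=\lceil x_ir\rceil$, and $x_{i+1}=x_i\bigl(1-1/(j_iw)\bigr)$. Since $x_i-x_{i+1}\le1/(rw)$, we have
\[
	x_i\ge\frac{\eta m-1}{\nu+\eta m}\ge\gamma\qquad\text{for all }i\le\nu+1\,.
\]

\begin{clm}\label{clm:part}
For $i\le\nu$ every $(x_i,\gamma)$-balanced set can be partitioned into $j_i$ sets which are $(1/r,3\gamma)$-balanced.
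\end{clm}

\begin{proof}
Assign the vertices to $j_i$ classes independently and uniformly. Because of $x_ir\ge1/\gamma$ we have $(1-\gamma)/r\le x_i/j_i\le1/r$. So for a class $R$ and $F\in\mathcal F$ the mean of $|R\cap F|$ is within $2\gamma\|F\|/r$ of $|F|/r$, and in particular at most $2\|F\|/r$. By Chernoff's inequality a further deviation of $\gamma\|F\|/r$ has probability at most $2\exp(-\gamma^2m/(6r))\le2\exp(-m^{1/30}/12)$. There are at most $2m^4r$ pairs $(R,F)$.
\end{proof}

We construct random sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_{\nu+1}$, stopping early if some $V_i$ is not $(x_i,\gamma)$-balanced. Given a balanced $V_i$ with $i\le\nu$, fix a partition as in Claim~\ref{clm:part} and choose one of its classes $R$ uniformly at random. By~\eqref{eq:ass} there is a fractional packing of $D[R]$ of total weight exactly $w$. Choose a cycle $C_i$ with probability proportional to its weight. Given $R$, each $v\in R$ lies on $C_i$ with some probability $p_v\le1/w$. We obtain $V_{i+1}$ from $V_i$ by removing the vertices of $C_i$, and removing each other vertex $v\in R$ with probability $(1/w-p_v)/(1-p_v)$.

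In this way every vertex of $V_i$ is removed with probability exactly $1/(j_iw)$. Therefore, for every $F\in\mathcal F$, the variables $X_i=|V_i\cap F|/x_i$ form a martingale, which we keep constant once the process has stopped. All vertices removed in one step lie in one class, so at most $2\|F\|/r$ of them belong to $F$. Thus $|X_{i+1}-X_i|\le2\|F\|/(\gamma r)$ and Azuma's inequality gives
\[
	\mathbb P\bigl(\bigl|X_{\nu+1}-|F|\bigr|>\gamma\|F\|\bigr)
	\le2\exp\Bigl(-\frac{\gamma^4r^2}{16m}\Bigr)\le2\exp(-m^{2/3}/16)\,.
\]
The process stops early only if this event occurs for some $F\in\mathcal F$. So with positive probability it produces disjoint cycles $C_0,\dots,C_\nu$, which is absurd.
\end{proof}

We now prove Theorem~\ref{thm:main}. Set $\beta=\eps/2$ and $\theta=\eps^2/28$, let $M$ be an integer which is large in terms of $\theta$, and put $K=(2M)^{40}$. If $\nu(D)\ge m$, the standard digraph with $T$ empty and $s=m$ is as required. So suppose $\nu(D)<m$.

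\begin{clm}\label{clm:iter}
There are a digraph $T$ with $|T|\le K$ and an integer $t\ge1/\theta$ such that
\[
	t\Delta^+(T)\le(1+2\theta)m\,,\qquad t|T|\ge(1-7\theta)m\,,\qquad t\nu^*(T)\le\nu(D)+2\theta m\,,
\]
and $\ell_{T(t)}(x-7\theta m)\le(1+2\theta)\ell_D(x)$ for every real $x$.
\end{clm}

\begin{proof}
Put $D_0=D$ and $m_0=m$. As long as $m_i>M$, apply Lemma~\ref{lem:model} to $D_i$ and $m_i$, with the corresponding parameters $r_i$ and $\eta_i$. Call the resulting digraph $D_{i+1}$ and set $m_{i+1}=(1+\eta_i)m_i/r_i$. By~\ref{it:a} and~\ref{it:d} both $\Delta^+(D_{i+1})$ and $\nu(D_{i+1})$ are at most $m_{i+1}$, so we can continue. Since
\[
	\tfrac12m_i^{1/10}\le m_{i+1}\le2m_i^{1/10}\,,
\]
we stop at some $h\ge1$, and $\sum_{i<h}\eta_i\le12M^{-1/30}\le\theta$. Moreover $m_{h-1}\le(2M)^{10}$, whence $|D_h|\le K$.

The products $t_i=r_0\cdots r_{i-1}$ satisfy $m\le t_im_i\le e^\theta m\le(1+2\theta)m$. As $\frac12M^{1/10}\le m_h\le M$, the number $t=t_h$ lies between $1/\theta$ and $\theta m$. Multiplying the conclusions of step $i$ by $t_i$ turns their additive errors into at most $2\eta_im$. Combining them, and using $\nu\le\nu^*$, we get
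\[
	t\Delta^+(D_h)\le(1+2\theta)m\,,\qquad t|D_h|\ge(1-2\theta)m\,,\qquad t\nu^*(D_h)\le\nu(D)+2\theta m\,,
\]
and
\begin{equation}\label{eq:low}
	\ell_{D_h(t)}(x-2\theta m)\le(1+2\theta)\ell_D(x)+4\theta m\,.
\end{equation}

Let $T$ arise from $D_h$ by deleting $u=\lceil4\theta m/t\rceil$ vertices of smallest outdegree. Then $4\theta m\le tu\le5\theta m$ and only the last assertion needs an argument. A vertex counted by $\ell_{T(t)}(x-7\theta m)$ is counted on the left side of~\eqref{eq:low}, and if there is such a vertex, then so are the $tu$ copies of the deleted vertices.
\end{proof}

It remains to shrink the blow-up slightly. Let $t'=\lfloor(1-\beta)t\rfloor\ge(1-\beta-\theta)t$ and $B=T(t')$, and put $s=\lceil(\beta+11\theta)m\rceil\le(\beta+12\theta)m$. Passing from $T(t)$ to $B$ lowers outdegrees by at most $(\beta+\theta)(1+2\theta)m\le(\beta+4\theta)m$. Hence
\begin{equation}\label{eq:B}
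	\ell_B(x-s)\le(1-\beta+2\theta)\ell_D(x)\le\ell_D(x)\qquad\text{for every real }x\,.
\end{equation}
Taking $x$ large, and using the lower bound on $t|T|$, we see that
\[
	m-s\le|B|\le(1-\beta+2\theta)n\,.
\]
Let $b_1\le\dots\le b_{|B|}$ be the outdegrees of $B$. Since $\ell_D(d_i)<i$, inequality~\eqref{eq:B} yields $b_i\ge d_i-s$ for $i\le|B|$. Every vertex that dominates all of $B$ has outdegree at least $m-s$. So the standard digraph on $n$ vertices built from $B$ without any final vertices majorises $\vec d-s$. As $s+2\theta m\le(\beta+14\theta)m\le\eps m$, this proves the first assertion.

If $m\le(1-\eps)n$, then $|B|+s\le n+(14\theta-\eps\beta)n=n$. Thus there is room for $s$ final vertices. They have outdegree $n$ and raise all other outdegrees by $s$. The resulting standard digraph majorises $\vec d$, and its weight is at most $\nu(D)+2\theta m+s\le\nu(D)+\eps m$. \qed

\section{Proof of Theorem~\ref{thm:hard}}

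The problem \textsc{3-Partition} asks whether positive integers $a_1\le\dots\le a_{3q}$ with sum $qB$ can be split into $q$ triples of sum $B$. It is NP-complete even if the numbers are written in unary~\cite{GJ}. We encode an instance in the outdegrees of a digraph as in Fact~\ref{f:sets}.

Below, all constants implicit in the $O$-notation are absolute, and $C$ is an integer which is large compared with them. We may assume $q\ge20$. Put $\zeta=(Cq)^{-4}$ and $\eta=\zeta^5$. By doubling the $a_i$ and adding a common even number of polynomial size, we may further assume that they are even, that $B\ge q$, and that $|3a_i-B|\le\eta B$ for all $i$. Then every subfamily with sum $B$ is a triple. Fix an integer $p\ge4/\eps$ and set
\[
	\Lambda=qB\eta^{-3},\quad G=\Lambda^{p-2},\quad L=\Lambda^p,\quad u=\Lambda^{p+1},\quad b=Bu,\quad c=qb,\quad Y=22qL,
\]
and $n=c+Y$. Since $n\le2c\le\Lambda^{p+2}$, the number $n$ is polynomial in the size of the instance and $G\ge n^{1-\eps}$. We also have
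\begin{equation}\label{eq:par}
	G\le\eta^3L\,,\qquad Gn\le2\eta^3L^2\,,\qquad Y=O(\eta^3u)\,,\qquad Y^2=O(\eta^3uL)\,.
\end{equation}

The sequence $\vec d$ is indexed by $H\cup W$, where $|H|=c$ and $|W|=Y$. The terms belonging to $H$ equal $m=c-1+5L$. Each $w\in W$ has a \emph{size} $\sigma(w)$ and a \emph{rank} $\rho(w)$, and its term is $c-\sigma(w)+\rho(w)$. The set $W$ consists of
\begin{itemize}
\item $q$ groups of $L$ \emph{bins} of size $b$, with ranks $0,\dots,L-1$ in each group;
\item for each $i\le 3q$, one group of $L$ \emph{items} of size $a_iu$, with ranks $L,\dots,2L-1$;
\item for each $i\le 3q$, two groups of $3L$ \emph{halves} of size $a_iu/2$, with ranks $2L,\dots,5L-1$ in each group.
\end{itemize}
The sizes add up to $5Lc$ and the ranks to $Q=68qL^2-11qL$. So the sum of all terms is $c(n-1)+Q$. Let $k=c/2+1$.

Suppose first that the instance has a solution. Split $H$ into $q$ sets of size $b$, split these into sets of the sizes $a_iu$ according to the solution, and split each of those into two equal parts. Assign each of these sets to all members of a corresponding group, and order $W$ by rank. The digraph of Fact~\ref{f:sets} then has the outdegree sequence $\vec d$, so $\vec d\nlra k$.

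For the converse, let $D$ be a digraph on $H\cup W$ with the outdegrees prescribed by $\vec d-G$ and with $\nu(D)<k+G$, that is,
\begin{equation}\label{eq:nu}
	\nu(D)\le c/2+G\,.
\end{equation}
We show in five claims that the instance has a solution, which will prove the theorem.

Every vertex fails to dominate at most $b+Y+G\le n/10$ vertices, and at most $2nY$ ordered pairs are not arcs. Call a vertex \emph{typical} if at most $n/10$ vertices fail to dominate it. All but at most $20Y$ vertices are typical, and a typical vertex forms $2$-cycles with all but at most $n/5$ of the others. Let $P$ be the set of vertices lying in at least $100Y$ $2$-cycles and let $Z$ be its complement. Then $|Z|\le20Y$.

Take a maximal family of disjoint cycles which have length at most $3$ and at most one vertex in $P$. Let $j$ be their number and $U$ the set of their vertices.

\begin{clm}\label{clm:P}
The number $g=c+3G-|P|$ is at least $j$.
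\end{clm}

\begin{proof}
Select $j'=\min(j,50Y)$ cycles of the family and let $P'$ consist of the vertices of~$P$ not on them. Each vertex of $P'$ forms $2$-cycles with at least $30Y$ typical vertices of $P'$, so we can match the atypical vertices of $P'$ greedily to typical ones. At least $n-90Y$ typical vertices remain in $P'$, and by Dirac's theorem all but at most one of them can be covered by disjoint $2$-cycles. Thus $\nu(D)\ge j'+(|P|-j'-1)/2$, and~\eqref{eq:nu} gives $j'\le g$. Since $g\le19Y+3G<50Y$, we have $j'=j$.
\end{proof}

For $w\in W$ let $M_w$ be the set of vertices in $H$ not dominated by $w$. We call $w,w'\in W$ \emph{nested} if $|M_w\setminus M_{w'}|\le\eta u$ or $|M_{w'}\setminus M_w|\le\eta u$.

\begin{clm}\label{clm:family}
The sets $M_w$ have the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:1} $\bigl||M_w|-\sigma(w)\bigr|\le\eta u$ for every $w\in W$.
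\item\label{it:2} With at most $\eta u$ exceptions, each $h\in H$ belongs to $M_w$ for $(5\pm\eta)L$ indices $w$.
\item\label{it:3} At least $(68-\eta)qL^2$ unordered pairs of distinct elements of $W$ are nested.
\end{enumerate}
\end{clm}

\begin{proof}
The difference in~\ref{it:1} is at most $Y+G\le\eta u$.

By a \emph{defect} we mean an ordered pair of distinct vertices of $P$ which is not an arc, or a pair of nonadjacent vertices, one in $P$ and one in $Z$. Let $\mu$ be the number of defects and $e$ the number of arcs of $D[Z\setminus U]$. All loops and all $2$-cycles between $P$ and $Z$ meet~$U$. A vertex of $U$ lies in at most $100Y$ of these $2$-cycles and in at most $40Y$ arcs of $D[Z]$. Counting the arcs of $D$ we therefore get
\[
	c(n-1)+Q-Gn\le|P|(n-1)-\mu+e+150Y|U|\,.
\]
Since $|U|\le3g$ by Claim~\ref{clm:P}, it follows that
\begin{equation}\label{eq:e}
	e\ge Q-4Gn+\mu+gn/2\,.
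\end{equation}
As $e\le400Y^2$ and $Q\ge4Gn$, we infer from~\eqref{eq:par} that $\mu=O(\eta^3uL)$ and $g=O(\eta^3L)$. Each vertex of $W\cap P$ fails to dominate at least $u/2$ other vertices of $P$, so $|W\cap P|\le2\mu/u$. Moreover $|H\cap Z|\le g+|W\cap P|$. Consequently
\[
	X=U\cup(W\cap P)\cup(H\cap Z)\qquad\text{satisfies}\qquad |X|=O(\eta^3L)\,.
\]

All but $O(\eta^2u)$ vertices $h\in H$ lie outside $X$ and in at most $\eta L/2$ defects. Such a vertex $h$ has no loop. Consider $v\notin X\cup\{h\}$ forming no defect with $h$. If $v\in H$, then $h\to v$. If $v\in W$, then there is exactly one arc between $h$ and $v$, so $h\to v$ is equivalent to $h\in M_v$. Hence the outdegree $c-1+5L-G$ of $h$ differs by at most $|X|+\eta L/2$ from $c-1+|\{w\colon h\in M_w\}|$. This proves~\ref{it:2}.

Finally, remove from $Z$ the vertices in $X$ and those lying in more than $\eta u/2$ defects. These are $O(\eta^2L)$ vertices. What is left is a subset of $W$ spanning no loops or $2$-cycles. By~\eqref{eq:e} it spans at least $Q-4Gn-O(\eta^2LY)\ge(68-\eta)qL^2$ arcs. Let $w\to w'$ be one of them. If $h\in M_w\setminus M_{w'}$ is outside $X$ and forms no defect with $w$, then $h\to w\to w'\to h$ is a triangle avoiding $U$ with one vertex in $P$, contrary to maximality. So $|M_w\setminus M_{w'}|\le|X|+\eta u/2\le\eta u$, and~\ref{it:3} follows.
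\end{proof}

From now on we use only Claim~\ref{clm:family}. Put $\omega(w)=1$, $3$, or $6$ according to whether $w$ is a bin, an item, or a half. By~\ref{it:1} we have $|M_w|=(1+O(\eta))b/\omega(w)$. If $w$ and $w'$ are nested and $\sigma(w)\le\sigma(w')$, then
\begin{equation}\label{eq:nest}
	|M_w\setminus M_{w'}|\le3\eta u\qquad\text{and}\qquad|M_w\cap M_{w'}|=(1+O(\eta))\,b/\omega(w)\,.
\end{equation}
Call $w$ \emph{good} if the sum of $|M_w\cap M_{w'}|$ over all $w'$ not nested with $w$ is at most $\zeta bL$.

\begin{clm}\label{clm:good}
All but at most $\zeta L$ elements of $W$ are good. Up to errors of $O(\zeta L)$, a good bin is nested with $L$ bins, $3L$ items, and $18L$ halves, and a good item is nested with $L$ items and $6L$ halves.
\end{clm}

\begin{proof}
Suppose that $h\in H$ belongs to the sets of $x_hL$ bins, $y_hL$ items, and $z_hL$ halves. Let $\Sigma$ be the sum of $\max(\omega(w),\omega(w'))\,|M_w\cap M_{w'}|$ over all unordered pairs of distinct elements of $W$. Counting the contribution of each $h$ gives
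\[
	\Sigma\le L^2\sum_{h\in H}\Bigl(3(x_h+y_h+z_h)^2-\tfrac32(x_h+y_h)^2-x_h^2\Bigr)\,.
\]
By~\ref{it:1} the averages of $x_h$ and $y_h$ are $1+O(\eta)$. By~\ref{it:2} the average of $(x_h+y_h+z_h)^2$ is $25+O(\eta)$; for the exceptional vertices we use $x_h+y_h+z_h\le22q$ and $c\ge q^2u$. Therefore
\[
	\Sigma\le(68+O(\eta))cL^2-L^2\sum_{h\in H}\bigl((x_h-1)^2+(x_h+y_h-2)^2\bigr)\,.
\]
By~\ref{it:3} and~\eqref{eq:nest} the nested pairs alone contribute at least $(68-O(\eta))cL^2$ to $\Sigma$. So the other pairs contribute $O(\eta cL^2)$, and at most $O(q\zeta^4L)\le\zeta L$ elements fail to be good. Furthermore the last sum over $h$ is $O(\eta c)$. Together with~\ref{it:2} and the Cauchy--Schwarz inequality this yields
\[
	\sum_{h\in H}\bigl(|x_h-1|+|y_h-1|+|z_h-3|\bigr)=O(\sqrt\eta\,c)\le\zeta b\,.
\]
Hence, for good $w$, the sums of $|M_w\cap M_{w'}|$ over the bins, the items, and the halves $w'$ nested with $w$ are within $2\zeta bL$ of $L|M_w|$, $L|M_w|$, and $3L|M_w|$, respectively. Dividing by the intersection sizes in~\eqref{eq:nest} we obtain the asserted numbers.
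\end{proof}

Say that $w$ and $w'$ \emph{overlap} if $|M_w\cap M_{w'}|\ge b/10$. A good element overlaps at most $10\zeta L$ elements it is not nested with. So a good bin overlaps at most $(1+O(\zeta))L$ bins, and we can greedily choose good bins $v_1,\dots,v_q$, no two of which overlap. Call $w\in W$ \emph{placed} if it is nested with one of them.

\begin{clm}\label{clm:bins}
All but $O(q\zeta L)$ elements of $W$ are placed. All but $O(q\eta u)$ vertices of $H$ lie in exactly one of $M_{v_1},\dots,M_{v_q}$.
\end{clm}

\begin{proof}
By~\eqref{eq:nest} no element is nested with two of the chosen bins. By Claim~\ref{clm:good} each of them is nested with $(22+O(\zeta))L$ elements, which gives the first assertion. A vertex of $H$ which is not exceptional in~\ref{it:2} thus belongs to $M_w$ for at least $4L$ placed elements $w$. Each of these sets has at most $3\eta u$ vertices outside $\bigcup_iM_{v_i}$. So this union misses at most $\eta u+3\eta uY/(4L)=O(q\eta u)$ vertices of $H$. The second assertion follows, because $\sum_i|M_{v_i}|\le c+q\eta u$.
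\end{proof}

Next we greedily choose good, placed items $w_1,\dots,w_{3q}$, no two of which overlap, such that
\begin{equation}\label{eq:small}
	\sigma(w_i)\le a_iu\qquad\text{for all }i\le3q\,.
\end{equation}
This is possible since at least $iL$ items have size at most $a_iu$, while at most $(i-1)L+O(q\zeta L)$ items are unavailable in step $i$.

\begin{clm}\label{clm:items}
The sets $M_{w_1},\dots,M_{w_{3q}}$ cover all but $O(q\eta u)$ vertices of $H$.
\end{clm}

\begin{proof}
By~\eqref{eq:nest} no half is nested with two of the chosen items. So by Claim~\ref{clm:good} all but $O(q\zeta L)$ halves are nested with one of them. Let $A$ be the set of uncovered vertices which are not exceptional in~\ref{it:2} and lie in exactly one set $M_{v_i}$. We estimate $\sum_{w\in W}|A\cap M_w|$.

There are $(4+O(\zeta))L$ bins and items nested with $v_i$, and each contributes at most $|A\cap M_{v_i}|+3\eta u$. A half nested with a chosen item contributes at most $3\eta u$. The remaining $O(q\zeta L)$ elements contribute at most $|A|$ each. Altogether
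\[
	(5-\eta)L|A|\le(4+O(q\zeta))L|A|+3\eta uY\,,
\]
whence $|A|=O(q\eta u)$. Now apply~\ref{it:2} and Claim~\ref{clm:bins}.
\end{proof}

For $r\le q$ let $I_r$ be the set of all $i$ such that $w_i$ is nested with $v_r$. These sets partition $\{1,\dots,3q\}$. By~\eqref{eq:nest} and Claim~\ref{clm:bins}, the sets $M_{w_i}$ with $i\notin I_r$ cover only $O(q\eta u)$ vertices of $M_{v_r}$. So Claim~\ref{clm:items}, together with~\ref{it:1} and~\eqref{eq:small}, gives
\[
	Bu\le\sum_{i\in I_r}a_iu+O(q\eta u)\,.
\]
The error term is smaller than $u$, and therefore $\sum_{i\in I_r}a_i\ge B$. As the $a_i$ add up to $qB$, equality holds for every $r$. Thus $I_1,\dots,I_q$ is a solution of the instance, and Theorem~\ref{thm:hard} is proved. \qed

\end{document}
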